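# One-dimensional random field Kac model: a short proof of the weak large deviations principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quenched weak large deviations principle of Orlandi and Picco for the one-dimensional random field Kac model. It holds in the whole two-phase region and for all their choices of scales. The ratio of the partition functions of the two phases is obtained by flipping one external field at a time. The rest is a Peierls argument in which only true changes of phase count as contours. No cluster expansion and no previous localization theorem are needed. We also give a necessary and sufficient condition for the convergence in law, which is missing from the original statement.

## 1 Introduction

We study an Ising chain with a ferromagnetic Kac interaction of range $1/\gamma$ in a symmetric random field. Kac interactions were introduced in [KUH] and [LP] to derive mean field theory from systems of finite range. Without the field, the chain stays in one mean field phase over distances exponentially large in $1/\gamma$, see [COP]. With the field, the argument of Imry and Ma [IM] predicts a change of phase every $\gamma^{-2}$ sites. Bounds on this length were proved in [COP1], and the changes of phase were located in [COPV].

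Orlandi and Picco [OP] then computed the exponential cost of a prescribed sequence of phases. It is the surface tension times the number of additional interfaces, plus a Brownian integral. It vanishes on the profile that jumps at the Brownian extrema of Neveu and Pitman [NP]. The same extrema were later shown to govern the random field Ising chain at strong coupling [CGH1, CGH2].

To our knowledge the only proof of this principle is that of [OP], which rests on [COPV]. It uses a cluster expansion of the block spin interaction, expansions of canonical measures, an estimate on the relaxation to equilibrium, and the localization theorem. We replace these by three observations.

* Flipping the field at one site multiplies a partition function by the expectation of a function of one spin. In a pure phase this expectation is known up to a small error. The bounded differences inequality then gives the ratio of the two pure partition functions.
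* Call a block good if it is extremely close to a phase, and define the plus phase by the sole absence of good minus blocks. Then every contour is a true interface, and the error made by cutting at good blocks is negligible.
* The rate functional is the total mass of an explicit nonnegative measure. This gives its positivity, its continuity and its behaviour under restriction.

Several ingredients are borrowed. The coarse graining is that of [LP], and cutting at good blocks is used in [COP], [COPV] and [OP]. Concentration of a ratio of partition functions, centred by symmetry, appears in [FFS] and is central in [COPV]; what changes here is the computation of the Lipschitz constant. The use of a Lipschitz extension in Section 5 is as in [Co], and the rearrangement in Section 3 is that of [AB]. The function $A$ of Section 2 is the play operator, or two-sided Skorohod reflection, see [GL]. This reflection also appears in [CGH1].

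Section 2 contains the definitions and the results. Section 3 contains the mean field estimates, Section 4 the estimates for a fixed field, and Section 5 the probability estimates. The theorems are proved in Section 6.

## 2 Model, notations and main results

### 2.1. The model

Under $\mathbb P$, let $(h_i)_{i\in\mathbb Z}$ be independent symmetric signs. Let $J=\mathbf 1_{[-1/2,1/2]}$ and $J_\gamma(i)=\gamma J(\gamma i)$. We denote by $\mu$ the infinite volume Gibbs measure on $\{-1,1\}^{\mathbb Z}$, at inverse temperature $\beta$, of
$$H(\sigma)=-\frac12\sum_{i,j}J_\gamma(i-j)\sigma_i\sigma_j-\theta\sum_i h_i\sigma_i. \tag{2.1}$$

### 2.2. Scales

We put $N=1/\gamma$, a power of two. The site $i$ has *macroscopic* coordinate $\gamma i$ and *Brownian* coordinate $\gamma^2i$. The *block* $\ell\in\mathbb Z$ is the macroscopic interval $[\ell,\ell+1)$. It is divided into *$\delta$-intervals* of $\delta N$ sites, and these into *small blocks* of $n^*$ sites. Both numbers are powers of two. Given $a>0$ and $g=g(\gamma)\to\infty$, we assume
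$$\begin{gathered}g^{38}\le n^*\le N^{1/2},\qquad \delta\asymp g^{-1/2},\qquad c_0g^{-1/6}\le\zeta\le m,\\ \rho=(5/g)^{1/(2+a)},\qquad R_2\asymp g^{7/2},\qquad Q=g^{1/\log\log g}.\end{gathered} \tag{2.2}$$
Here $c_0>0$, the number $m$ is defined below, and $Q$ is rounded to a multiple of $\gamma$. This covers the choices of [OP, Section 2.5], where $n^*=\delta^*/\gamma$.

### 2.3. Basic notations

**The two phases.** With $\mathcal I(x)=\frac{1+x}2\log\frac{1+x}2+\frac{1-x}2\log\frac{1-x}2$, let
$$f_{\beta,\theta}(m_1,m_2)=-\frac{(m_1+m_2)^2}8-\frac\theta2(m_1-m_2)+\frac{\mathcal I(m_1)+\mathcal I(m_2)}{2\beta}. \tag{2.3}$$
Put $T(m_1,m_2)=(-m_2,-m_1)$. We assume that there are two quadratic minima, $\mathbf m^+=m_\beta$ and $\mathbf m^-=Tm_\beta$:
$$f_{\beta,\theta}(\mathbf n)-f_{\beta,\theta}(m_\beta)\ge c\min_\pm\|\mathbf n-\mathbf m^\pm\|_1^2,\qquad m:=\tfrac12(m_{\beta,1}+m_{\beta,2})>0. \tag{2.4}$$
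This holds in the region $\mathcal E$ of [OP], see [COPV, Section 9]. It is the only property of $(\beta,\theta)$ that we use. Set
$$v=\frac1\beta\log\frac{\cosh\beta(m+\theta)}{\cosh\beta(m-\theta)}. \tag{2.5}$$

**The surface tension.** We write $F$ for the surface tension $\mathcal F^*$ of [OP] and [COP2]. It is the infimum of
$$\frac14\iint J(x-x')\big(\tilde n(x)-\tilde n(x')\big)^2dx\,dx'+\int\big(f_{\beta,\theta}(\mathbf n(x))-f_{\beta,\theta}(m_\beta)\big)dx \tag{2.6}$$
over the profiles $\mathbf n$ that tend to $\mathbf m^\pm$ at $\pm\infty$. Here $\tilde n=(n_1+n_2)/2$.

**Local equilibrium.** Split each small block $B$ into halves $B^+$ and $B^-$ as follows. If $\sum_Bh_i\ge0$, then $B^+$ consists of the first $n^*/2$ sites with $h_i=1$. Otherwise $B^-$ consists of the first $n^*/2$ sites with $h_i=-1$. Let $\mathbf m(B,\sigma)$ be the pair of the averages of $\sigma$ on $B^+$ and $B^-$, and let
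$$d^\pm_\ell(\sigma)=\max_D\ \operatorname*{avg}_{B\subset D}\|\mathbf m(B,\sigma)-\mathbf m^\pm\|_1, \tag{2.7}$$
where $D$ runs over the $\delta$-intervals of block $\ell$. Put $\eta_\ell=\pm1$ if $d^\pm_\ell\le\zeta$, and $\eta_\ell=0$ otherwise.

**Step functions.** A *step function* is a right continuous map $u:\mathbb R\to\{-1,1\}$ of the Brownian coordinate, with locally finitely many jumps. The values $\pm1$ stand for $\mathbf m^\pm$. We use the Skorohod topology, in which the jump points converge one by one. The number of jumps in $K$ is $k_K(u)$, and $k(u)=k_{[-Q,Q]}(u)$.

**Definition 2.1 (the neighbourhood of [OP]).** Let $r_i$ be the jumps of $u$ in $[-Q,Q]$. Let $C_i$ be the smallest union of intervals $[j\delta,(j+1)\delta)$ containing $[r_i-\rho,r_i+\rho]$. The event $\mathcal P(u)$ requires the following.

1. $\eta_\ell=u(\gamma\ell)$ for all blocks in $\gamma^{-1}([-Q,Q)\setminus\bigcup_iC_i)$.
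2. Each $\gamma^{-1}C_i$ contains a block $\ell_0$, at distance more than $R_2$ from its ends, with this property. In $\gamma^{-1}C_i$, $\eta$ equals $u(r_i-)$ up to $\ell_0-R_2$ and $u(r_i)$ from $\ell_0+R_2$ on, and its zeros are consecutive.

**Definition 2.2.** Let $Y:\mathbb R\to\mathbb R$ be continuous. A step function $u^*$ with jumps $(S_j)_{j\in\mathbb Z}$ is a *ground profile* of $Y$ if, on each *stretch* $[S_j,S_{j+1}]$, the function $X=u^*(S_j)Y$ satisfies
$$X(S_j)\le X\le X(S_{j+1}),\quad X(S_{j+1})-X(S_j)\ge2F,\quad X(r')-X(r)\ge-2F\ \text{ for }r<r'. \tag{2.8}$$

Let $W$ be a two-sided standard Brownian motion. The $(2F/v)$-extrema of $W$ constructed in [NP] are the jumps of a ground profile of $vW$.

**The rate functional.** For a compact interval $K$, put
$$E_K(u)=F\,k_K(u)+\int_K\mathbf 1_{\{u=-1\}}\,dY. \tag{2.9}$$
The integral is a finite sum of increments of $Y$. On $[S_j,S_{j+1}]$ define
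$$A(r)=u^*(S_j)\max\Big\{X(S_j)+F,\ \max_{[S_j,r]}X-F\Big\},\qquad p=Y-A. \tag{2.10}$$
Finally, let
$$\Gamma(u;K)=\sum_{\text{jumps } r\in K\text{ of }u}\big(F+u(r)p(r)\big)+\int_K\mathbf 1_{\{u\ne u^*\}}\,|dA|. \tag{2.11}$$

### 2.4. The main results

**Proposition 2.3.** *The function $A$ is continuous and $|p|\le F$. Hence $\Gamma(u;\cdot)$ is a nonnegative measure. It vanishes for $u=u^*$, and for $K=[x,x']$,*
$$E_K(u)-E_K(u^*)=\Gamma(u;K)-\tfrac12(u-u^*)(x')\,p(x')+\tfrac12(u-u^*)(x-)\,p(x). \tag{2.12}$$

For $Y=vW$ we write $\Gamma(u|u^*,W)=\Gamma(u;\mathbb R)\in[0,\infty]$. In [OP] this functional is written as a series whose partial sums are differences $E_K(u)-E_K(u^*)$. By (2.12), formula (2.11) is that series with the boundary terms removed. These terms are at most $2F$ in total, and they vanish where $u=u^*$.

Let $W_\gamma$ be the piecewise linear walk with $W_\gamma(0)=0$ and increment $\gamma h_i$ on $[\gamma^2i,\gamma^2(i+1)]$. Let $Y_\gamma$ be any continuous function, depending on $h$, such that
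$$\mathbb P\Big(\sup_{|r|\le2Q}|Y_\gamma(r)-vW_\gamma(r)|\le1/g\Big)\to1. \tag{2.13}$$
Let $u^*_\gamma$ be a measurably chosen ground profile of $Y_\gamma$. One may take $Y_\gamma=vW_\gamma$. The reference profile of [OP] is also of this form, see Remark 5.4. We write $\Gamma_\gamma$ for (2.11) built from $Y_\gamma$, and $\Gamma_\gamma(u)=\Gamma_\gamma(u;\mathbb R)$.

Call $u$ *admissible* if $u=u^*_\gamma$ for $|r|\ge Q-1$ and its jumps in $[-Q,Q]$ are more than $8\rho$ apart. Such a separation is part of the definition of $\mathcal P(u)$ in [OP].

**Theorem 2.4.** *There are events $\Omega_\gamma$ with $\mathbb P(\Omega_\gamma)\to1$ on which, for all admissible $u$,*
$$\Big|-\frac\gamma\beta\log\mu(\mathcal P(u))-\Gamma_\gamma(u)\Big|\le C\,(k(u)+1)\sqrt\rho\,\log g. \tag{2.14}$$

Fix $0<b<1/(8+4a)$. As in [OP], let $\mathcal U_Q(u^*_\gamma)$ be the set of admissible $u$ with
$$k(u)\le k(u^*_\gamma)\exp\Big\{\Big(\frac1{8+4a}-b\Big)\log Q\,\log\log Q\Big\}. \tag{2.15}$$

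**Theorem 2.5 (weak large deviations principle).** *On $\Omega_\gamma$, the left side of (2.14) is at most $g^{-b}$ for all $u\in\mathcal U_Q(u^*_\gamma)$.*

*Let $u_\gamma\in\mathcal U_Q(u^*_\gamma)$ with probability tending to one, and let $(u_\gamma,W_\gamma)\to(u,W)$ in law. Then $u^*_\gamma\to u^*$ jointly with this pair. Moreover*
$$-\frac\gamma\beta\log\mu(\mathcal P(u_\gamma))\longrightarrow\Gamma(u|u^*,W)\quad\text{in law on }[0,\infty] \tag{2.16}$$
*if and only if no cost escapes to infinity, in the sense that*
$$\lim_{L\to\infty}\limsup_{\gamma\to0}\mathbb E\big[e^{-\Gamma_\gamma(u_\gamma;[-L,L])}-e^{-\Gamma_\gamma(u_\gamma)}\big]=0. \tag{2.17}$$
*Condition (2.17) holds if $u_\gamma=u^*_\gamma$ outside $[-L_\gamma,L_\gamma]$ for a tight family $L_\gamma$. It also holds if $\Gamma(u|u^*,W)=\infty$ almost surely, which is the case when $u$ is deterministic.*

**Remark 2.6.** This is Theorem 2.9 of [OP], and the last two cases contain both examples given there. We refer to the arXiv version, whose wording has to be corrected in three places.

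(a) The prefactor is $\gamma/\beta$, as in Proposition 4.2 there. The coefficient of $W$ is $v=V(\beta,\theta)/(2\beta)$, where $V(\beta,\theta)$ is the constant printed there.

(b) Only the convergence of $(u_\gamma,u^*_\gamma)$ is assumed there, but the right side of (2.16) depends on the joint law of $u$ and $W$. By tightness, that assumption gives ours along subsequences.

(c) Condition (2.17) is not stated there, and it cannot be omitted. Flip $u^*_\gamma$ on an interval of length $20\rho$ near $Q/2$, away from its jumps. The resulting profile lies in $\mathcal U_Q(u^*_\gamma)$ and converges to $u^*$, whose cost is $0$. By Theorem 2.4 its own cost tends to $2F$.

### 2.5. Choice of the auxiliary parameters

A *cell* is an interval of the partition of the sites into groups of $M$, where $M$ is the power of two in $(N^{3/4}/2,N^{3/4}]$. Cells are unions of small blocks, and $\delta$-intervals are unions of cells. We set
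$$\kappa=N^{-1/28},\qquad\xi=\kappa^3,\qquad\epsilon=\kappa^7=N^{-1/4},\qquad R=\lceil g\rceil,\qquad\lambda=g^{-2}.$$
Since $g\le N^{1/76}$,
$$M/N\le\epsilon,\qquad\xi\ll\kappa^2,\qquad\epsilon/\xi^2=\kappa\le g^{-2}\ll\zeta^2\delta. \tag{2.18}$$

From now on $\gamma$ is small, and the constants $c,C$ do not depend on $\gamma$, $h$ or $u$. All intervals of blocks lie in $[-2QN,2QN]$, and $|I|$ is the number of blocks of $I$.

We use the bounded differences inequality [McD], which contains Hoeffding's inequality. If a function $\Phi$ of $n$ independent variables changes by at most $s$ when one of them is changed, then
$$\mathbb P(|\Phi-\mathbb E\Phi|\ge t)\le2e^{-2t^2/(ns^2)}. \tag{2.19}$$

## 3 The block spin representation and basic estimates

### 3.1. The free energy functional

Define $\psi$ and $\psi_1$ by
$$\log2\cosh\beta(t+\theta h)=\beta\psi(t)+\beta h\,\psi_1(t),\qquad h=\pm1.$$
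Then $|\psi_1|\le\theta$. Let $\psi^*$ be the Legendre transform of $\psi$. For $|y|<1$, let $t(y)$ solve $\psi'(t)=y$, and put
$$\mathbf m(y)=\big(\tanh\beta(t(y)+\theta),\ \tanh\beta(t(y)-\theta)\big).$$
By Legendre duality, the minimum of $f_{\beta,\theta}$ on $\{m_1+m_2=2y\}$ is $\psi^*(y)-y^2/2$, attained at $\mathbf m(y)$. Hence $\mathbf m^\pm=\mathbf m(\pm m)$ and $t(m)=m$. By (2.4),
$$f(y):=\psi^*(y)-\psi^*(m)-\tfrac12(y^2-m^2)\ge c(|y|-m)^2.$$
Both components of $\mathbf m(y)$ increase with $y$, so $\|\mathbf m(y)-\mathbf m^\pm\|_1=2|y\mp m|$.

It follows that $F$ is the infimum of the scalar functional
$$\mathcal F(y)=\frac14\iint J(x-x')(y(x)-y(x'))^2\,dx\,dx'+\int f(y(x))\,dx$$
over the profiles that tend to $\pm m$ at $\pm\infty$.

A block is *$r$-close to $\pm m$* if $\int|y\mp m|\le r$, the integral being over that block. It is *$\pm$good* if it is $\xi$-close to $\pm m$. It is *bad* if it is neither $+$good nor $-$good.

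**Lemma 3.1.** *Each profile satisfies $\mathcal F(y)\ge c\,\xi^2\,\#\{\text{bad blocks}\}$. If $y\to m$ at $+\infty$ and some block is not $r$-close to $m$, where $r\le m/2$, then $\mathcal F(y)\ge cr^2$. In particular $F>0$.*

*Proof.* Let $U=[\ell,\ell+2]$, and let $\bar y$ be the mean of $y$ on $U$. Joining two points of $U$ by four equal steps gives
$$\int_U(y-\bar y)^2\le C\iint_{U^2}J(x-x')(y(x)-y(x'))^2.$$
Also $\operatorname{dist}(\bar y,\{\pm m\})\le|y-\bar y|+C\sqrt{f(y)}$ at every point. Therefore
$$\sum_\ell\min_\pm\|y\mp m\|^2_{L^2(\ell,\ell+2)}\le C\mathcal F(y).$$
This gives the first claim. If $C\mathcal F(y)<r^2$, any two adjacent blocks are $r$-close to the same constant. No block is $r$-close to both constants, so all blocks are $r$-close to $m$. ∎

In analogy with (2.7), put $e^\pm_\ell(y)=\max_D2\operatorname{avg}_D|y\mp m|$.

**Lemma 3.2.** *There is a profile $\phi$, constant on cells, with $|\phi|\le m$, equal to $-m$ on $(-\infty,-R)$ and to $m$ on $[R,\infty)$, such that $\mathcal F(\phi)\le F+C/g$. Moreover there are integers $j_-<0<j_+$ such that*

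* *$e^+_\ell(\phi)\le\zeta-\lambda$ for $\ell\ge j_+$, and $e^+_\ell(\phi)>\zeta+\lambda$ otherwise;*
* *$e^-_\ell(\phi)\le\zeta-\lambda$ for $\ell\le j_-$, and $e^-_\ell(\phi)>\zeta+\lambda$ otherwise.*

*Proof.* Take $y$ with limits $\pm m$ and $\mathcal F(y)\le F+1/g$. Truncation lowers $\mathcal F$, so we assume $|y|\le m$.

We may also assume that $y$ is nondecreasing. For $-m<t<t'<m$, let $d$ be the measure of $\{t<y\le t'\}$. The nondecreasing rearrangement preserves these measures, hence $\int f(y)$. For $r>0$, each progression $x+r\mathbb Z$ either visits that set or steps directly from $\{y\le t\}$ to $\{y>t'\}$. Thus
$$|\{x:\ y(x)\le t,\ y(x+r)>t'\}|\ge(r-d)_+,$$
with equality for the rearrangement. Integration over $t<t'$ shows that rearranging does not increase $\int(y(x+r)-y(x))^2dx$.

Translate $y$ so that it changes sign at $x=1/2$. By monotonicity, $c|x-\frac12|(m-|y(x)|)^2\le\mathcal F(y)$. So setting $y=\pm m$ for $\pm x\ge R$ costs at most $C/R$. On profiles bounded by $m$, the functional $\mathcal F$ is Lipschitz for the $L^1$ distance. So averaging on cells costs at most $C\epsilon$.

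Now $e^+_\ell$ is nonincreasing in $\ell$, and it is at least $2m$ for $\ell\le0$. On the blocks where $e^+_\ell\le\zeta+\lambda$, multiply $m-y$ by $1-2\lambda/\zeta$. On those blocks $e^+_\ell$ becomes at most $\zeta-\lambda$, and the $L^1$ change is at most $2\lambda R\le C/g$. Do the same on the left. These changes preserve the sign of $y$, so neither affects the conclusion of the other. ∎

### 3.2. Partition functions

Let $I$ be an interval of blocks, possibly reduced to a point, and let $\tau=(\tau_-,\tau_+)$ be two signs. Extend a configuration $\sigma$ in $I$ to $\bar\sigma$, equal to $\tau_-m$ on the left of $I$ and to $\tau_+m$ on the right. Let $y_\sigma$ be the profile of the cell averages of $\bar\sigma$. The words close, good and bad, applied to $\sigma$, refer to $y_\sigma$. They do not involve $h$. Define
$$w^\tau_I(\sigma)=\exp\Big\{\frac\beta2\sum_{i,j\in\mathbb Z}J_\gamma(i-j)(\bar\sigma_i\bar\sigma_j-m^2)+\beta\sum_{i\text{ in }I}\big(\theta h_i\sigma_i+\psi^*(m)\big)\Big\}.$$
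Let $Z^\tau_I(\mathcal A)$ be the total weight of an event $\mathcal A$, and let $\mu^\tau_I$ be the normalized measure. The partition functions of the *pure phases* are
$$Z^+_I=Z^{++}_I(\text{no block is }-\text{good}),\qquad Z^-_I=Z^{--}_I(\text{no block is }+\text{good}).$$
Let $\mu^\pm_I$ be the corresponding probability measures. Note that $Z^-_I(h)=Z^+_I(-h)$.

**Cutting.** Split $I$ into $I'$ and $I''$ at an integer $x$. For either sign $s$,
$$w^{\tau_-\tau_+}_I=w^{\tau_-s}_{I'}\,w^{s\tau_+}_{I''}\exp\Big\{\beta\sum_{i<xN\le j}J_\gamma(i-j)(\bar\sigma_i-sm)(\bar\sigma_j-sm)\Big\}. \tag{3.1}$$
If one of the two blocks next to $x$ is $r$-close to $sm$, with $r\ge\epsilon$, the last exponent is $O(rN)$. To see this, sum first over the sites of that block, cell by cell.

The same computation compares boundary conditions. Replacing given spins outside $I$ by $\tau_\pm m$ changes their interaction with $I$ by $O(rN)$ if the two blocks next to $I$ are $r$-close to $\tau_\pm m$. In all cases the change is at most $N$.

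We call $h$ *balanced* if $|\sum h_i|\le\epsilon M$ on every cell. We call it *regular* if $\operatorname{avg}_{B\subset D}|\sum_Bh_i|\le g^{-3}n^*$ on every $\delta$-interval $D$.

**Lemma 3.3.** *Let $h$ be balanced in $I$, and put $n=|I|+1$.*

*(i) For every event $\mathcal A$,*
$$Z^\tau_I(\mathcal A)\le\exp\Big\{-\beta N\inf_{\sigma\in\mathcal A}\mathcal F(y_\sigma)+C\epsilon Nn\Big\}.$$

*(ii) Let $y$ be constant on cells, with $|y|\le m$, and equal to $\tau_\pm m$ outside $I$. Let $\nu_y$ be the product measure in $I$ with means $\tanh\beta(t(y(\gamma i))+\theta h_i)$. Then $\nu_y(\|y_\sigma-y\|_\infty\le2\epsilon)\ge3/4$, and*
$$w^\tau_I(\sigma)=\nu_y(\sigma)\exp\big\{-\beta N\mathcal F(y)+O(N\|y_\sigma-y\|_{L^1}+\epsilon Nn)\big\}.$$

*(iii) If $h$ is also regular and $r\ge\lambda$, then $\nu_y(|d^\pm_\ell(\sigma)-e^\pm_\ell(y)|>r)\le2\delta^{-1}e^{-cr^2\delta N}$.*

*Proof.* The kernel $J_\gamma$ is constant on a pair of cells unless their distance is within $2M$ of $N/2$. Therefore
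$$\frac12\sum_{i,j}J_\gamma(i-j)(\bar\sigma_i\bar\sigma_j-m^2)=-N\mathcal F(y_\sigma)+N\int\big(\psi^*(y_\sigma)-\psi^*(m)\big)+O(\epsilon Nn). \tag{3.2}$$
On one cell, let $\pi_t$ be the product measure with means $\tanh\beta(t+\theta h_i)$. Since $h$ is balanced,
$$e^{\beta\theta\sum h_i\sigma_i}=\pi_t(\sigma)\exp\{-\beta M(t\,y_\sigma-\psi(t))+O(\epsilon M)\}, \tag{3.3}$$
uniformly in $t$.

Sum (3.3) over the configurations with a given value of $y_\sigma$, and optimize in $t$. The result is at most $\exp\{-\beta M\psi^*(y_\sigma)+C\epsilon M\}$. There are at most $(M+1)^{|I|N/M}\le e^{\epsilon Nn}$ profiles $y_\sigma$. Together with (3.2), this proves (i).

For the formula in (ii), take $t=t(y)$ in (3.3), so that $|t|\le m$. Then use that the quadratic form in (3.2) is Lipschitz in $L^1$. Under $\nu_y$ each cell average has mean within $\epsilon$ of $y$. By (2.19) it is within $\epsilon$ of its mean, except with probability $2e^{-\epsilon^2M/2}$. A union bound finishes (ii).

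All but $\frac12|\sum_Bh_i|$ sites of $B^\pm$ carry the field $\pm1$. Hence $\operatorname{avg}_{B\subset D}\|\mathbf m(B,\sigma)-\mathbf m(y)\|_1$ has $\nu_y$-mean at most $C((n^*)^{-1/2}+g^{-3})\le\lambda/2$. One spin changes this average by at most $4/(\delta N)$. Now (iii) follows from (2.19) and the triangle inequality. ∎

Using $\mathcal F\ge0$ in (i) and $y\equiv\pm m$ in (ii), we get
$$|\log Z^\pm_I|\le C\epsilon N(|I|+1). \tag{3.4}$$

### 3.3. Proof of Proposition 2.3

By (2.8), $X(r)\ge\max\{X(S_j),\max_{[S_j,r]}X-2F\}$ on a stretch. With (2.10) this gives $|p|\le F$. The formulas on the two sides of $S_j$ both give $p(S_j)=-u^*(S_j)F$. So $A$ is continuous, $dA=u^*|dA|$, and $\Gamma(u^*;\cdot)=0$.

Write $\mathbf 1_{\{u=-1\}}=(1-u)/2$ and $Y=A+p$ in (2.9). We have
$$-\frac12\int_Ku\,dA=\int_K\Big(\mathbf 1_{\{u\ne u^*\}}-\frac12\Big)|dA|,$$
and summation by parts gives
$$-\frac12\int_Ku\,dp=\sum_{\text{jumps }r\in K}u(r)p(r)-\frac12u(x')p(x')+\frac12u(x-)p(x).$$
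Subtracting the same formulas for $u^*$ yields (2.12). ∎

## 4 Finite volume estimates

For $I=[\ell,\ell')$, write $Y_\gamma[I]=Y_\gamma(\gamma\ell')-Y_\gamma(\gamma\ell)$. Let $\Omega_\gamma$ be the event that the following hold in the Brownian interval $[-2Q,2Q]$.

* **(H1)** The field is balanced and regular, and $|Y_\gamma-vW_\gamma|\le1/g$.
* **(H2)** $\big|\frac\gamma\beta\log(Z^+_I/Z^-_I)-Y_\gamma[I]\big|\le3/g$ for all intervals of blocks $I$.
* **(H3)** For $t=6\rho$ and $t=(\log g)^{-3}$, the function $Y_\gamma$ oscillates by at most $\sqrt t\log g$ on every interval of length $t$.
* **(H4)** The profile $u^*_\gamma$ has no jump within $4\rho$ of $\pm Q$.
* **(H5)** Each of $[-2Q,-Q]$ and $[Q,2Q]$ contains an interval $[x,x+3]$, $x\in\mathbb Z$, on which $u^*_\gamma=1$ and for which $Y_\gamma(x+2)-Y_\gamma(x+1)\ge3$.

We prove in Section 5 that $\mathbb P(\Omega_\gamma)\to1$. Let $I_-$ and $I_+$ be the intervals of blocks that correspond to the two intervals $[x+1,x+2]$ of (H5). By (H3) and (2.8), the jumps of $u^*_\gamma$ are more than $(\log g)^{-3}$ apart. So $u^*_\gamma$ is admissible and $k(u^*_\gamma)\le g^{o(1)}$.

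### 4.1. The pure phases

**Lemma 4.1.** *Let $h$ be any field balanced in $I$. With $\mu^+_I$-probability at least $1-e^{-\sqrt N}$, all blocks of $I$ are $\kappa$-close to $m$. If $h$ is also regular, then with probability at least $1/2$ they satisfy $\eta_\ell=1$ as well. The symmetric statements hold for $\mu^-_I$.*

*Proof.* A block that is not $\kappa$-close to $m$ lies in a maximal run $\Delta$ of bad blocks. Each neighbour of $\Delta$ is $+$good or lies outside $I$. Fix $\Delta$ and condition on the spins outside it. Changing the boundary condition to $m$ costs a factor $e^{C\xi N}$. By Lemmas 3.1 and 3.3(i), and by (3.4), the probability that $\Delta$ is such a run is at most
$$\exp\big\{C\xi N-cN\max(\kappa^2,\xi^2|\Delta|)+C\epsilon N|\Delta|\big\}\le e^{-c'\kappa^2N}.$$
Summing over the at most $N^4$ intervals $\Delta$ gives the first claim.

Next condition on the spins outside block $\ell$, with both neighbours $\kappa$-close to $m$. Apply Lemma 3.3(ii) and (iii) to this single block, with $y\equiv m$. The probability that it is $\kappa$-close to $m$ and has $\eta_\ell\ne1$ is at most
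$$e^{C\kappa N}\nu_m(d^+_\ell>\zeta)\le2\delta^{-1}e^{C\kappa N-c\zeta^2\delta N}.$$
By (2.18), the sum over $\ell$ tends to zero. ∎

In the rest of this section $h\in\Omega_\gamma$. Let $\Lambda$ be an interval of blocks with one end in the closure of $I_-$ and the other in that of $I_+$. Let $K$ be the closure of $\gamma\Lambda$.

**Lemma 4.2.** *Split $\Lambda$ into consecutive intervals $I_0,\Delta_1,I_1,\dots,\Delta_k,I_k$, with $k$ even, and put $s_j=(-1)^j$. Let $s$ be a step function, equal to $1$ just before $K$, with $k$ jumps in $K$, the $j$-th in the closure of $\gamma\Delta_j$. Then*
$$\prod_{j=0}^kZ^{s_j}_{I_j}=Z^+_\Lambda\exp\Big\{-\beta N\Big[\int_K\mathbf 1_{\{s=-1\}}dY_\gamma+O\Big(\frac kg+\epsilon\sum_j|\Delta_j|\Big)\Big]\Big\}.$$

*Proof.* For adjacent intervals $I$ and $I'$ we have
$$\log Z^+_{I\cup I'}=\log Z^+_I+\log Z^+_{I'}+O(\kappa N).$$
Indeed, the configurations with all blocks $\kappa$-close to $m$ carry at least half of each of the three sums, and (3.1) applies to them.

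Use this $2k$ times in $Z^+_\Lambda$. Remove the factors $Z^+_{\Delta_j}$ by (3.4). For odd $j$, replace $Z^+_{I_j}$ by $Z^-_{I_j}$ using (H2). Finally, by (H1), the oscillation of $Y_\gamma$ on $\gamma\Delta_j$ is $O(\epsilon|\Delta_j|+1/g)$. ∎

### 4.2. The interfaces

**Proposition 4.3.** *The estimate (2.14) holds with $\mu^{++}_\Lambda$ in place of $\mu$, uniformly in $\Lambda$.*

*Proof.* Put $\omega=\sqrt{6\rho}\log g$, so that $g^{-1/3}\le\omega\to0$. Write $E=E_K$, with $Y=Y_\gamma$.

*Counting jumps.* Let $s$ be a step function equal to $1$ just before $K$ and at its right end. By (H3), an increment of $Y_\gamma$ over a length $t$ is at most $\omega(1+t/(6\rho))$. Hence
$$|E(s)-Fk_K(s)|\le\omega\,k_K(s)+g^{2/3}.$$
By (2.12), $\Gamma_\gamma(s;K)=E(s)-E(u^*_\gamma)$. Taking $s\equiv1$ shows that $E(u^*_\gamma)\le0$. Therefore
$$k_K(s)\le C\big(\Gamma_\gamma(s;K)+g^{2/3}\big). \tag{4.1}$$
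An admissible $u$ has $k_K(u)\le CQ/\rho\le g^{2/3}$. So
$$\Gamma_\gamma(u)=E(u)-E(u^*_\gamma)\le Cg^{2/3}. \tag{4.2}$$

*The lower bound.* Around each jump of $u$ in $K$, place a translate $\Delta_j$ of $[-R,R)$ whose block $0$ contains the jump. These windows are disjoint and lie in $\Lambda$. By (H4), those belonging to jumps outside $[-Q,Q]$ do not meet $\gamma^{-1}[-Q,Q]$.

In each remaining interval $I_j$, keep the configurations of Lemma 4.1. They carry at least half of $Z^{s_j}_{I_j}$.

In $\Delta_j$, let $y$ be the translate of $\phi$ or of $-\phi$, according to the direction of the jump. Keep the configurations with $\|y_\sigma-y\|_\infty\le2\epsilon$ and $|d^\pm_\ell-e^\pm_\ell(y)|\le\lambda$ for all $\ell$. By Lemmas 3.2 and 3.3, their weight is at least $e^{-\beta N(F+C/g)}$. On them $\eta$ passes from one sign to the other through a single run of zeros.

All the configurations so obtained lie in $\mathcal P(u)$, because $R<R_2\ll\rho N$. Cut at the ends of the windows, with error $O(\kappa N)$ each, and apply Lemma 4.2. Since $k_K(u)\le g^{2/3}$,
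$$Z^{++}_\Lambda(\mathcal P(u))\ge Z^+_\Lambda\exp\{-\beta N[E(u)+Cg^{-1/3}]\}. \tag{4.3}$$

*The upper bound.* Regard the blocks outside $\Lambda$ as $+$good. An *interface* of $\sigma$ is a run of bad blocks, possibly empty, between two good blocks of opposite signs. Let $\Delta_1,\dots,\Delta_k$ be the interfaces, and let $I_0,\dots,I_k$ be the remaining intervals. Then $I_j$ has no good block of sign $-s_j$.

Let $s_\sigma(\gamma x)$ be the sign of the first good block that contains $x$ or lies to its right. This step function jumps exactly at the left ends of the interfaces.

Fix the interfaces and cut at their ends, with error $O(\xi N)$ each. The profile in $\Delta_j$ has opposite boundary values and only bad blocks. So its free energy is at least $\max(F,c\xi^2|\Delta_j|)$. By Lemma 3.3(i), the configurations with these interfaces have total weight at most
$$e^{Ck\xi N}\prod_{j=0}^kZ^{s_j}_{I_j}\ \prod_{j=1}^k\exp\big\{-\beta N\max(F,c\xi^2|\Delta_j|)+C\epsilon N(|\Delta_j|+1)\big\}.$$
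For all $n\ge0$ we have $\max(F,c\xi^2n)-C\epsilon n\ge F-C'\epsilon/\xi^2$. By Lemma 4.2 and (2.18), the weight is therefore at most
$$Z^+_\Lambda\exp\{-\beta N[E(s_\sigma)-Ck/g]\}.$$
There are at most $N^{4k}$ choices of $k$ interfaces, and $\sum_kN^{4k}e^{-\beta Nk/g}\le2$. Using (4.1), we obtain for every event $\mathcal A$
$$Z^{++}_\Lambda(\mathcal A)\le Z^+_\Lambda\exp\Big\{-\beta N\Big[E(u^*_\gamma)+\Big(1-\frac Cg\Big)\inf_{\sigma\in\mathcal A}\Gamma_\gamma(s_\sigma;K)-Cg^{-1/3}\Big]\Big\}. \tag{4.4}$$

*Conclusion.* Take $u=u^*_\gamma$ in (4.3), and the sure event in (4.4). This shows that the full partition function is
$$Z^+_\Lambda\exp\{-\beta N[E(u^*_\gamma)+O(g^{-1/3})]\}.$$
So (4.3) gives the required lower bound on $\mu^{++}_\Lambda(\mathcal P(u))$.

For the upper bound, we first discard the event that $L=\lceil\sqrt N\rceil$ consecutive blocks are bad. Condition on the spins outside these blocks and use Lemmas 3.1 and 3.3 and (3.4). Its probability is at most
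$$N^2\exp\{2\beta N-c\xi^2LN+C\epsilon LN\}.$$
Since $\xi^2L\ge N^{2/7}$, this is less than $e^{-\beta N\Gamma_\gamma(u)}$ by (4.2).

Let $\sigma\in\mathcal P(u)$ have no such run. If $\eta_\ell=\pm1$, the average of $\sigma$ on block $\ell$ is within $\zeta/2$ of $\pm m$, so the block is not $\mp$good. Also $C_i\subset[r_i-2\rho,r_i+2\rho]$ and $\gamma(L+1)\le\rho$. Hence $s_\sigma=u$ at all points of $[-Q,Q-\rho]$ at distance at least $3\rho$ from the jumps of $u$. In particular, within $3\rho$ of each $r_i$, the function $s_\sigma$ has a jump in the same direction as $u$.

An interval of length $6\rho$ meets at most two stretches. By (2.10) and (H3), its $|dA|$-measure is at most $2\omega$, and $p$ oscillates on it by at most $3\omega$. All terms in (2.11) are nonnegative, so
$$\Gamma_\gamma(s_\sigma;K)\ge\Gamma_\gamma(u)-5\omega\,k(u).$$
Inserting this in (4.4) and using (4.2) finishes the proof. ∎

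### 4.3. Reduction to finite volume

**Lemma 4.4.** *If $\mathcal A$ depends only on the spins with Brownian coordinate in $[-Q,Q]$, then*
$$e^{-C\xi N}\min_\Lambda\mu^{++}_\Lambda(\mathcal A)\le\mu(\mathcal A)\le e^{C\xi N}\max_\Lambda\mu^{++}_\Lambda(\mathcal A).$$

*Proof.* Condition on the spins outside $I_+$. The probability that $I_+$ has no $+$good block is at most $e^{2\beta N}Z^-_{I_+}/Z^+_{I_+}$. By (H2) and (H5) this is at most $1/4$. The same holds for $I_-$. Let $\mathcal G$ be the event that both intervals contain a $+$good block. Then $\mu(\mathcal G)\ge1/2$ and $\mu(\mathcal A\cap\mathcal G)\ge\mu(\mathcal A)/2$.

On $\mathcal G$, let $\Lambda$ consist of the blocks strictly between the leftmost $+$good block of $I_-$ and the rightmost one of $I_+$. The event that $\Lambda$ takes a given value depends only on the spins outside it. Given those spins, the law in $\Lambda$ has density $e^{O(\xi N)}$ with respect to $\mu^{++}_\Lambda$. Averaging over $\Lambda$ gives the claim. ∎

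## 5 Probability estimates

### 5.1. The ratio of the pure phases

**Lemma 5.1.** *With probability tending to one, for all intervals of blocks $I$,*
$$\Big|\log\frac{Z^+_I}{Z^-_I}-\beta v\sum_{i\text{ in }I}h_i\Big|\le\frac{\beta N}g.$$

*Proof.* Fix $I$ and put $\Phi(h)=\log Z^+_I(h)-\frac{\beta v}2\sum h_i$. The quantity to be bounded is $\Phi(h)-\Phi(-h)$.

Let $h$ be balanced, and let $h'$ be $h$ with the field at $i$ flipped. The constraint defining $Z^+_I$ does not depend on the field, so
$$Z^+_I(h')/Z^+_I(h)=\mu^+_I\big(e^{-2\beta\theta h_i\sigma_i}\big).$$
Condition on all spins except $\sigma_i$. By Lemma 4.1, except with probability $e^{-\sqrt N}$, all blocks are $2\kappa$-close to $m$ for both values of $\sigma_i$. In that case the constraint allows both values, and $\sum_{j\ne i}J_\gamma(i-j)\bar\sigma_j=m+O(\kappa)$. Therefore
$$\frac{Z^+_I(h')}{Z^+_I(h)}=\frac{\cosh\beta(m-\theta h_i)}{\cosh\beta(m+\theta h_i)}\,(1+O(\kappa))=e^{-\beta vh_i}(1+O(\kappa)).$$
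This says that $|\Phi(h')-\Phi(h)|\le C\kappa$.

Any two balanced fields are joined by a shortest path of single flips that stays balanced. To build it, work in one cell at a time. While flips of both kinds remain, choose one that moves the sum of the fields towards zero, or either kind if the sum is zero. After that the sum moves monotonically to its final value.

So $\Phi$ is $C\kappa$-Lipschitz on the balanced fields, for the Hamming distance. The formula
$$\tilde\Phi(h)=\min_{h'\text{ balanced}}\{\Phi(h')+C\kappa\operatorname{dist}(h,h')\}$$
extends it to all fields with the same constant. The function $\tilde\Phi(h)-\tilde\Phi(-h)$ has mean zero and depends on at most $4QN^2$ fields. By (2.19), its absolute value exceeds $\beta N/g$ with probability at most
$$2\exp\{-c/(g^2\kappa^2Q)\}\le2\exp\{-cN^{1/40}\}.$$
There are at most $N^4$ intervals $I$. Finally, each cell is unbalanced with probability at most $2e^{-\epsilon^2M/2}$, so all are balanced with probability tending to one. ∎

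### 5.2. Convergence of the ground profiles

**Lemma 5.2.** *For almost every $W$, the function $vW$ has a unique ground profile $u^*$. If $Y_n\to vW$ locally uniformly and $u^*_n$ is a ground profile of $Y_n$, then $u^*_n\to u^*$, and $A_n\to A$ locally uniformly.*

*Proof.* Every jump of a ground profile is a $2F$-extremum of $vW$. That is, on both sides of it the path moves away by $2F$ before crossing its level. If such an extremum lay in the interior of a stretch, (2.8) would give two local extrema whose heights differ by $0$ or $2F$. This has probability zero, and uniqueness follows.

By equicontinuity, the jumps of $u^*_n$ are uniformly separated on bounded sets. No stretch contains both a rise and a fall larger than $2F$, and $vW$ has both arbitrarily far in each direction. So the stretches that meet a bounded set stay bounded. Every subsequence of $u^*_n$ therefore has a convergent subsequence. The conditions (2.8) pass to the limit, so the limit is $u^*$. The convergence of $A_n$ follows from (2.10). ∎

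### 5.3. The event $\Omega_\gamma$

**Lemma 5.3.** $\mathbb P(\Omega_\gamma)\to1$.

*Proof.* By (2.19), regularity fails in a given $\delta$-interval with probability at most $2e^{-cg^{-6}\delta N}$, since $\mathbb E|\sum_Bh_i|\le\sqrt{n^*}\le g^{-19}n^*$. Together with (2.13) and Lemma 5.1, this gives (H1) and (H2).

Let $g^{-4}\le t\le1$. By the maximal form of Hoeffding's inequality, the oscillation of $vW_\gamma$ on a given interval of length $2t$ exceeds $\frac12\sqrt t\log g$ with probability at most $Ce^{-c\log^2g}$. A union bound over $O(Q/t)$ intervals gives (H3).

By Donsker's theorem and (2.13), $Y_\gamma(\pm Q+\cdot)-Y_\gamma(\pm Q)$ converges in law to $vW$. Almost surely $u^*$ has no jump at $0$. So (H4) follows from Lemma 5.2 and Skorohod's representation theorem.

For (H5), consider the event that
$$|vW_\gamma(r)-vW_\gamma(x)-(4F+3)(r-x)|<F/2\quad\text{on }[x,x+5].$$
Its probability is bounded below, and such events are independent for disjoint intervals. As $Q\to\infty$, one of them occurs in each of $[-2Q,-Q]$ and $[Q,2Q]$, with probability tending to one.

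On such an interval, $Y_\gamma$ rises by more than $2F+3$ over each unit of length and never falls by $2F$. A descending stretch meeting $[x+1,x+4]$ could contain neither $[x,x+1]$ nor $[x+4,x+5]$. It would then lie in $[x,x+5]$, which is impossible. So $u^*_\gamma=1$ on $[x+1,x+4]$. ∎

**Remark 5.4 (the reference profile of [OP]).** Its jumps satisfy (2.8) for a walk $\mathcal Y$, which sums variables $\gamma X(B)$ over the small blocks and is read at mesh $(5/g)^4$.

Put $d=\frac12|\sum_Bh_i|$. Then $\beta X(B)$ is a difference of two log-Laplace transforms, one for each phase, of a sum of $d$ spins drawn without replacement from a half of $B$. It is set to zero when $d$ exceeds a multiple of $(n^*)^{3/4}$. Drawing with replacement changes the probability of each draw by a factor $1+O(d/n^*)$. Below the cutoff this gives
$$X(B)=-v\sum_Bh_i+O(d^2/n^*).$$
The remainders are independent and odd in $h$, and they have bounded variance. By Kolmogorov's inequality they contribute $O(\sqrt{Q/n^*})$ to $\mathcal Y$, in probability. The mesh contributes $O(g^{-2}\log g)$, by the bound used for (H3).

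So the interpolation of $-\mathcal Y$ satisfies (2.13). The sign is the one for which positive fields favour $m_\beta$.

## 6 Proofs of Theorems 2.4 and 2.5

### 6.1. Proof of Theorem 2.4

Combine Proposition 4.3, Lemma 4.4 and Lemma 5.3, noting that $\xi\le\sqrt\rho$. ∎

### 6.2. Proof of Theorem 2.5

We have $\log Q\log\log Q\le\log g$, and $k(u^*_\gamma)\le g^{o(1)}$ on $\Omega_\gamma$. So (2.15) gives $k(u)\le g^{1/(8+4a)-b+o(1)}$. Since $\sqrt\rho\le Cg^{-2/(8+4a)}$, the right side of (2.14) is at most $g^{-b}$. It remains to study the law of $\Gamma_\gamma(u_\gamma)$.

By (2.13) and Skorohod's representation theorem, we may assume that $(u_\gamma,Y_\gamma)\to(u,vW)$ almost surely. By Lemma 5.2, $u^*_\gamma$, $A$ and $p$ converge too. The integral in (2.11) equals $\frac12\int_K(u^*-u)\,dA$, which is a finite sum of increments of $A$. Hence, for all but countably many $L$,
$$z^L_\gamma:=e^{-\Gamma_\gamma(u_\gamma;[-L,L])}\longrightarrow z^L:=e^{-\Gamma(u;[-L,L])}\quad\text{in law}.$$
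Put $z_\gamma=e^{-\Gamma_\gamma(u_\gamma)}$ and $z=e^{-\Gamma(u|u^*,W)}$. By Proposition 2.3, $0\le z_\gamma\le z^L_\gamma\le1$ and $z^L\downarrow z$. So for every $1$-Lipschitz function $\varphi$,
$$\limsup_{\gamma\to0}|\mathbb E\varphi(z_\gamma)-\mathbb E\varphi(z)|\le\limsup_{\gamma\to0}\mathbb E[z^L_\gamma-z_\gamma]+\mathbb E[z^L-z].$$
Letting $L\to\infty$ shows that (2.17) implies (2.16). Conversely, (2.16) gives $\mathbb E[z^L_\gamma-z_\gamma]\to\mathbb E[z^L-z]$, which tends to $0$ as $L\to\infty$.

If $u_\gamma=u^*_\gamma$ outside $[-L_\gamma,L_\gamma]$, the expectation in (2.17) is at most $\mathbb P(L_\gamma\ge L)$. If $z=0$ almost surely, its upper limit is at most $\mathbb Ez^L$, which tends to $0$.

Finally, let $u$ be deterministic. Subtracting (2.12) for $-u$ from (2.12) for $u$, with $K=[0,L]$, gives
$$\Gamma(u|u^*,W)\ge-v\int_0^Lu\,dW-2F.$$
As a function of $L$ the integral is a Brownian motion, so $\Gamma(u|u^*,W)=\infty$ almost surely. ∎
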